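\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{clm}[equation]{Claim}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Hg}{\mathfrak H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Kc}{\mathcal K}
\newcommand{\ee}{\mathrm e}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\tha}{\theta}
\newcommand{\motto}[2]{\begin{flushright}\begin{tabular}{l}#1\\ \hfill\textit{#2}\end{tabular}\end{flushright}}

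\begin{document}

\title[Liouville measures on solvable groups]{Liouville measures on solvable groups:\\ how much entropy does it take?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact rate at which the entropy series has to diverge in order that Liouville measures exist on a lamplighter group over $\ZZ^d$, and in order that they exist on all hyperabelian groups. We also prove that a solvable group containing a three-dimensional lamplighter group has no irreducible Liouville measures of finite entropy.
\end{abstract}

\keywords{random walk, entropy, Liouville property, solvable group, wreath product.}

\maketitle

\section*{Introduction}

{\bf 1.} A probability measure $\mu$ on a countable group is called \emph{irreducible} if its support generates the group, and \emph{Liouville} if all bounded $\mu$-harmonic functions on the subgroup generated by its support are constant. By a theorem of V.~A.~Kaimanovich -- A.~M.~Vershik \cite{KV} and J.~Rosenblatt \cite{Ros}, a group is amenable if and only if it carries an irreducible Liouville measure. Their measure is a mixture of uniform distributions on F{\o}lner sets, so that the size of its atoms is dictated by the F{\o}lner function of the group. Some spreading of the mass is indeed unavoidable. A.~Erschler \cite{E04} discovered that on wreath products with the active group $\ZZ^d$, $d\ge 3$, the entropy
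$$
H(\mu)=\sum_g \mu(g)\log\frac1{\mu(g)}
$$
of any non-degenerate Liouville measure is infinite.

Measures of infinite entropy lie beyond the reach of the entropy criterion \cite{KV,Der}, and they do behave differently. As Kaimanovich showed in \cite{K24}, such a measure can be Liouville while its reflection is not, and it can be non-Liouville on a product of two groups while both marginals are Liouville. See also the work of A.~V.~Alpeev \cite{Alp} and of K.~Chawla and J.~Frisch \cite{CF}. The examples of \cite{K24} rest on a lemma about one explicit family of measures on $\ZZ\wr\ZZ_2$, which are Liouville precisely when their entropy is infinite. (As in \cite{K24}, the active group of a wreath product is written on the left.)

One is thus led to ask whether infinite entropy as such is what the Liouville property requires, and if not, then \emph{how fast the entropy series must diverge}. We answer this question for lamplighter groups and for the class of hyperabelian groups. The answers are exact, and in neither case is the dividing line the finiteness of entropy.

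\medskip

{\bf 2.} We measure the spread of $\mu$ by the total mass of its small atoms,
$$
\tau_\mu(r)=\mu\bigl\{g:\mu(g)<\ee^{-r}\bigr\}\;.
$$
Like the entropy, which is the integral of $\tau_\mu$, this function depends on the weights of $\mu$ only. A \emph{gauge} is a positive non-increasing function $\tau$ on $[1,\infty)$ that vanishes at infinity. A group is \emph{$\tau$-Liouville} if it has an irreducible Liouville measure with $\tau_\mu=O(\tau)$. Our first two results are the following integral tests.

\smallskip

\emph{For any non-trivial countable amenable group $A$ and any $d\ge 3$, the group $\ZZ^d\wr A$ is $\tau$-Liouville if and only if $\sum_n\tau(n^{d/2})=\infty$} (Theorem~\ref{thm:A}).

\smallskip

\emph{If $\sum_n\tau(\ee^n)=\infty$, then every countable hyperabelian (in particular, solvable) group is $\tau$-Liouville. Otherwise some finitely generated hyperabelian group is not} (Theorem~\ref{thm:B}).

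\smallskip

In other words, the place of the entropy is taken, respectively, by the series
$$
\sum_g\mu(g)\Bigl(\log\frac1{\mu(g)}\Bigr)^{2/d}
\qquad\text{and}\qquad
\sum_g\mu(g)\log^+\log\frac1{\mu(g)}\;.
$$
The first test extends Erschler's theorem to its natural limit. The second one is a uniform version of the Kaimanovich -- Vershik -- Rosenblatt theorem. For instance, the single gauge $1/(1+\log r)$ serves all solvable groups, although their F{\o}lner functions can be towers of exponentials of any height \cite{E03}.

\medskip

{\bf 3.} The Shannon entropy regains its role if one is allowed to enlarge the group. Whether the Liouville property passes to subgroups is a well-known question (see \cite[\S~1.2]{AAMV}). For linear groups A.~Erschler and J.~Frisch \cite{EF} proved that all non-degenerate measures of finite entropy are non-Liouville if one of the metabelian ``blocks'' of the group contains a three-dimensional wreath product. Their reduction to blocks applies to nilpotent-by-abelian groups, and for general solvable groups much less is known (see the discussion in \cite{EF,EFR}). We prove that the three-dimensional lamplighter group is an obstruction wherever it sits in a solvable group.

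\smallskip

\emph{If a countable solvable (or hyperabelian) group has a subgroup that maps onto $\ZZ^3\wr\ZZ_p$ for some prime $p$, then it has no irreducible Liouville measures of finite entropy} (Theorem~\ref{thm:sec}).

\smallskip

Here finiteness of entropy cannot be relaxed at all: if $\sum_n\tau(n)=\infty$, then any countable amenable group $A$ embeds into a $\tau$-Liouville group, namely into $\ZZ\wr A$ (Theorem~\ref{thm:C}).

\medskip

{\bf 4.} The negative halves of the two tests come from a criterion for wreath products $B\wr A$ that needs neither finite entropy, nor moments, nor stabilization of the lamps (Theorem~\ref{thm:green}). Let $\Gamma(v)$ be the largest expected time that the projection of the walk to $B$ can spend in a set of $v$ points. We show that the walk is not Liouville if
$$
\sum_g\mu(g)\,\Gamma\Bigl(\log\frac1{\mu(g)}\Bigr)<\infty\;.
$$
For the proof we try to predict each lamp from the lamps that precede it in a random order. The prediction error solves the heat equation on $B$ with a non-negative source, and an increment $g$ contributes at most $\log 1/\mu(g)$ to the mass of this source. Random invariant orders were introduced into entropy theory by J.~Kieffer \cite{Kie}, and the bound on the sum of the prediction errors is R.~Solomonoff's \cite{Sol}. In the example from \cite{K24} the lamplighter moves deterministically, so that $\Gamma(v)=v$. This is why the Shannon entropy is the threshold there.

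A general solvable group has no lamps to predict. Instead we use the conditional entropy of the position of the walk given its coset modulo a subgroup of an abelian normal factor. This function of the subgroup is supermodular, and therefore has a filtration of the Harder -- Narasimhan type \cite{HN}. If the entropy is finite, then this filtration is almost invariant under conjugations, which turns out to be incompatible with the isoperimetric inequality in the group algebra of $\ZZ^3$.

The positive halves develop the idea from \cite{K24} of absorbing a translation into a single large increment that occurs early enough. In contrast to \cite{KV,Ros}, this increment does not have to be almost invariant under the whole past of the walk, but only under the conjugates of one element.

\medskip

{\bf 5.} After fixing the notation in Section~\ref{sec:1}, we establish the obstructions to the Liouville property for wreath products (Section~\ref{sec:2}) and for solvable groups (Section~\ref{sec:3}). Liouville measures are constructed in Section~\ref{sec:4}. In Section~\ref{sec:5} we put the two sides together and indicate what remains undecided for general amenable groups.

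\section{Liouville property and information}\label{sec:1}

\motto{Est modus in rebus, sunt certi denique fines}{Horace. Satires}

\subsection{}

All groups are countable, and $e$ denotes the identity. The sample paths of the random walk $(G,\mu)$ are $g_t=h_1h_2\dots h_t$, where the \textsf{increments} $h_t$ are independent and $\mu$-distributed. We denote by $\gr\mu$ the subgroup generated by $\supp\mu$, by $g\la$ the left translate of a measure $\la$, and by $\|\cdot\|$ the $\ell^1$ norm.

A measure is \textsf{lazy} if $\mu(e)\ge\frac12$. Replacing $\mu$ with $\frac12(\de_e+\mu)$ does not change the harmonic functions. We use three standard facts (see \cite{KV} and \cite[\S~1]{K24}). Homomorphic images of Liouville measures are Liouville. All measures on $\ZZ^d$ are Liouville. Finally, if $\mu$ is lazy and Liouville, then
\begin{equation}\label{eq:inv}
\|g\mu^{*t}-\mu^{*t}\|\xrightarrow[t\to\infty]{}0\qquad\forall\,g\in\gr\mu\;.
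\end{equation}

We write $H(X\,|\,Y)$ and $I(X;Y)$ for the conditional entropy and the mutual information of discrete random variables, and $D(\la'\,\|\,\la)=\sum\la'\log(\la'/\la)$ for the relative entropy of two probability measures. Since $\log x\le x-1$,
\begin{equation}\label{eq:D}
\la'\le c\la\quad\Longrightarrow\quad D(\la'\,\|\,\la)\le\min\bigl\{\log c,\;c\,\|\la'-\la\|\bigr\}\;.
\end{equation}

\subsection{}

The \textsf{information function} of $\mu$ is $I_\mu(g)=\log1/\mu(g)$, so that $\tau_\mu(r)=\mu\{I_\mu>r\}$.

\begin{clm}\label{clm:gauge}
Let $\tau$ be a gauge, and let $\Psi(r)$ be one of the functions $r$, $r^{2/d}$ with $d\ge3$, or $\log r$.
\begin{itemize}
\item[(i)] If $\sum_n\tau(\Psi^{-1}(n))<\infty$ and $\tau_\mu=O(\tau)$, then $\Psi(\max\{I_\mu,1\})$ is $\mu$-integrable.
\item[(ii)] If $\sum_n\tau(\Psi^{-1}(n))=\infty$, then $\sum_k q_k\Psi(k)=\infty$, where $q_k=\tau(k)-\tau(k+1)$.
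\end{itemize}
\end{clm}

\begin{proof}
Part (i) is the usual expression of an integral through the tail. For (ii), the numbers $q_k$ with $k+1\ge r$ add up to at least $\tau(r)$. Hence $\sum_kq_k\Psi(k+1)\ge\sum_n\tau(\Psi^{-1}(n))$, and it remains to note that $\Psi(k+1)\le\Psi(k)+1$.
\end{proof}

\subsection{}

An \textsf{ascending normal series} of $G$ is an increasing family of normal subgroups $M_\beta$ of $G$, indexed by ordinals, which starts from $\{e\}$, ends with $G$, and in which the terms with limit indices are the unions of the preceding ones. A group is \textsf{hyperabelian} if it has such a series with abelian factors $M_{\beta+1}/M_\beta$. We denote by $\Hg$ the larger class of groups for which each factor is allowed to be abelian or finite. It contains all virtually solvable groups.

\section{Wreath products and Green functions}\label{sec:2}

\motto{And Leerie stops to light it as he lights so many more}{R.~L.~Stevenson. The Lamplighter}

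\subsection{}

The \textsf{wreath product} $B\wr A$ consists of the pairs $(b,\ph)$, where $b\in B$ and $\ph:B\to A$ is a finitely supported \textsf{configuration}, with the multiplication
$$
(b_1,\ph_1)(b_2,\ph_2)=(b_1b_2,\;\ph_1\cdot T^{b_1}\ph_2)\;,\qquad (T^b\ph)(x)=\ph(b^{-1}x)\;.
$$
We identify $\ph$ with $(e,\ph)$. For a probability measure $\ka$ on $B$ let $\gamma=\sum_{n\ge0}\ka^{*n}$ be its \textsf{Green function}, and put
$$
\Gamma_\ka(v)=\sup\Bigl\{\sum_b\gamma(b)f(b):\;0\le f\le1,\;\sum_bf(b)\le v\Bigr\}\;,\qquad v\ge0\;.
$$
The walk $(B,\ka)$ is transient if and only if $\Gamma_\ka$ is finite. In this case $\Gamma_\ka$ is non-decreasing and subadditive, and $\Gamma_\ka(v)\le\gamma(e)v$.

\begin{thm}\label{thm:green}
Let $A$ and $B$ be arbitrary countable groups. Let $\mu$ be a probability measure on $G=B\wr A$ such that $\gr\mu$ contains a non-trivial configuration and the projection $\ka$ of $\mu$ to $B$ is transient. If
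\begin{equation}\label{eq:green}
\sum_g\mu(g)\,\Gamma_\ka\bigl(I_\mu(g)\bigr)<\infty\;,
\end{equation}
then $\mu$ is not Liouville.
\end{thm}

\begin{proof}
Passing to $\frac12(\de_e+\mu)$ doubles $\Gamma_\ka$ and increases $I_\mu$ by at most $\log2$. Therefore we may assume that $\mu$ is lazy. Suppose that it is Liouville.

Let $\om$ be an auxiliary family of independent random variables: labels $u_x$, $x\in B$, uniform on $[0,1]$, and bits $c_{x,a}$, $(x,a)\in B\times A$, uniform on $\{0,1\}$. Given $\om$, define the functions
$$
\xi_x:G\to\{0,1\}\;,\qquad \xi_x(b,\ph)=c_{x,\ph(x)}\;,
$$
and let $\zeta_x$ be the partition of $G$ determined by all $\xi_y$ with $u_y<u_x$. For a probability measure $\la$ on $G$ let $p^\la_x$ be the conditional expectation of $\xi_x$ with respect to $\la$ and $\zeta_x$ (equal to $0$ on the classes of measure zero). The mean square \textsf{prediction error} is
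$$
W_\la(x)=\Eb_\om\int(\xi_x-p_x^\la)^2\,d\la\;.
$$
We need three of its properties.

\emph{Equivariance.} If $h=(b,\psi)$, then $\xi_x(hg)$ is equal to $\xi_{b^{-1}x}(g)$ computed from the family $u'_y=u_{by}$, $c'_{y,a}=c_{by,\psi(by)a}$. This family has the same law as $\om$, whence
\begin{equation}\label{eq:W1}
W_{h\la}(x)=W_\la(b^{-1}x)\;.
\end{equation}

\emph{Change of measure.} Let $\la'\le c\la$. By orthogonality,
\begin{equation}\label{eq:W2}
\Eb_\om\int(\xi_x-p_x^\la)^2\,d\la'=W_{\la'}(x)+\si(x)\;,
\end{equation}
where $\si(x)=\Eb_\om\int(p_x^{\la'}-p_x^\la)^2\,d\la'$. We claim that
\begin{equation}\label{eq:W3}
0\le\si\le1\;,\qquad\sum_x\si(x)\le D(\la'\,\|\,\la)\;.
\end{equation}
Indeed, fix $\om$, and let $\zeta_x^+$ be the refinement of $\zeta_x$ by $\xi_x$. By the chain rule and Pinsker's inequality, the relative entropy of $\la'$ and $\la$ on $\zeta_x^+$ exceeds the one on $\zeta_x$ by at least $2\int(p_x^{\la'}-p_x^\la)^2d\la'$. If $u_x<u_y$, then $\zeta_y$ refines $\zeta_x^+$. Since the relative entropy increases under refinement, the sum of these excesses over any finite set of points $x$ is at most $D(\la'\,\|\,\la)$.

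\emph{Lower bound.} Let $\psi$ be a configuration whose support consists of $m\ge1$ points, and let $x$ be one of them. With probability $1/m$ the point $x$ has the smallest label in $\supp\psi$. On this event $g$ and $\psi g$ always belong to the same class of $\zeta_x$, so that $p_x^\la(\psi g)=p^\la_x(g)$, and
$$
(\xi_x-p_x^\la)^2(g)+(\xi_x-p_x^\la)^2(\psi g)\ge\tfrac12\bigl(\xi_x(g)-\xi_x(\psi g)\bigr)^2\;.
$$
For each $g$ the two bits on the right differ with probability $\frac12$, independently of the labels. Integrating over $g$ and $\om$, we obtain
\begin{equation}\label{eq:W4}
2W_\la(x)+\|\psi\la-\la\|\ge\frac1{4m}\;.
\end{equation}

Now put $W_t=W_{\mu^{*t}}$, so that $W_0=0$. For $h\in\supp\mu$ let $\si_{t,h}$ be the function $\si$ corresponding to $\la=\mu^{*t}$ and $\la'=h\mu^{*(t-1)}\le\la/\mu(h)$, and let $D_t(h)=D(\la'\,\|\,\la)$. Averaging \eqref{eq:W2} over $h$ and using \eqref{eq:W1}, we arrive at the heat equation
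$$
W_t=\ka*W_{t-1}+\si_t\;,\qquad\si_t=\sum_h\mu(h)\,\si_{t,h}\ge0\;.
$$
Thus $W_t=\sum_{n<t}\ka^{*n}*\si_{t-n}$, and by \eqref{eq:W3}
\begin{equation}\label{eq:W5}
\sum_{t=1}^NW_t(x)\le\sum_{t=1}^N\gamma*\si_t(x)\le\sum_{t=1}^N\;\sum_h\mu(h)\,\Gamma_\ka\bigl(D_t(h)\bigr)\;.
\end{equation}
By \eqref{eq:inv}, $\|h\mu^{*(t-1)}-\mu^{*t}\|\to0$. Hence \eqref{eq:D} gives $D_t(h)\to0$ and $D_t(h)\le I_\mu(h)$. By \eqref{eq:green} and dominated convergence, the inner sum in \eqref{eq:W5} tends to $0$ as $t\to\infty$. Therefore the Ces\`aro averages of $W_t(x)$ tend to $0$ for every $x$. This contradicts \eqref{eq:W4} and \eqref{eq:inv} for a non-trivial configuration $\psi\in\gr\mu$.
\end{proof}

\subsection{}

We need bounds on $\Gamma_\ka$ valid for all irreducible measures $\ka$. They are provided by the classical argument of Nash (cf.\ \cite[\S~14]{Woe}).

\begin{clm}\label{clm:nash}
Let $Q\subset B$ be a finite set, and let $w_m\ge1$, $m\ge0$, be numbers such that
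\begin{equation}\label{eq:FK}
\|f\|_2^2\le w_m\sum_{s\in Q}\|f-f*\de_s\|_2^2\qquad\text{whenever }\;|\supp f|\le\ee^{m+3}\;.
\end{equation}
Then for any irreducible measure $\ka$ on $B$ there is a constant $C$ with
$$
\Gamma_\ka(v)\le C\sum_{m\ge0}w_m\min\{1,v\ee^{-m}\}\qquad\forall\,v\ge0\;.
$$
\end{clm}

\begin{proof}
We may assume that $\ka$ is lazy. For any $f\in\ell^2(B)$
$$
\|f\|_2^2-\|f*\ka\|_2^2\ge\ka(e)\sum_b\ka(b)\|f-f*\de_b\|_2^2\ge c\sum_{s\in Q}\|f-f*\de_s\|_2^2
$$
with a constant $c>0$, because $Q\subset\gr\ka$. Put $y_n=\|\ka^{*n}\|_2^2$, and suppose that $\ee^{-m-1}<y_n\le\ee^{-m}$. The function $f=(\ka^{*n}-y_n/4)^+$ is supported on at most $4/y_n<\ee^{m+3}$ points, its differences are dominated by those of $\ka^{*n}$, and $\|f\|_2^2\ge y_n/2$. Hence $y_{n+1}\le\bigl(1-c/(2w_m)\bigr)y_n$, and the non-increasing sequence $y_n$ spends at most $1+2w_m/c$ steps in the interval $(\ee^{-m-1},\ee^{-m}]$. Both $\ka^{*2n}$ and $\ka^{*(2n+1)}$ are bounded by $y_n$, so that $\Gamma_\ka(v)\le2\sum_n\min\{1,vy_n\}$, and the claim follows.
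\end{proof}

On $\ZZ^d$ condition \eqref{eq:FK} with $w_m=C\ee^{2m/d}$ is the Faber -- Krahn inequality. Thus, for $d\ge3$ and any irreducible measure $\ka$ on $\ZZ^d$,
\begin{equation}\label{eq:Zd}
\Gamma_\ka(v)=O(v^{2/d})\;,\qquad v\to\infty\;.
\end{equation}

\subsection{}

At the other extreme are the amenable groups for which $w_m$ grows arbitrarily slowly. The existence of such groups is well known \cite{E06,BZ}. We include a short construction, which is a diagonal product in the sense of J.~Brieussel and T.~Zheng \cite{BZ}, in order to check that they can be taken hyperabelian.

\begin{clm}\label{clm:slow}
For any summable sequence of positive numbers $\eta_m$ there is a finitely generated hyperabelian group $B$ that satisfies \eqref{eq:FK} with $\sum_mw_m\eta_m<\infty$.
\end{clm}

\begin{proof}
Choose integers $0<m_1<m_2<\dots$ with $\sum_{m\ge m_j}\eta_m\le2^{-j}$, and let $j(m)$ be the smallest $j$ with $m<m_j$. Then $\sum_mj(m)^2\eta_m<\infty$. Since free groups are residually finite $2$-groups, there are finite $2$-groups $P_j=\langle a_j,b_j\rangle$ whose generators satisfy no non-trivial relation of length at most $\ee^{m_j+3}$. Let $B\subset\prod_j\ZZ\wr P_j$ be generated by $Q=\{z,a,b\}$. Here the $j$-th coordinate of $z$ is the generator of $\ZZ$, that of $a$ is the one-point configuration with the value $a_j$ at $0$, and that of $b$ is the one-point configuration with the value $b_j$ at $j$.

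The $j$-th coordinates of $a$ and $b'=z^{-j}bz^j$ are $a_j$ and $b_j$ placed at the same point. Therefore any set of at most $\ee^{m_j+3}$ vertices spans a forest in the $4$-regular graph on $B$ with the edges $\{x,xa\}$ and $\{x,xb'\}$. The adjacency operator of such a forest has norm at most $2\sqrt3$. Hence for any function $f$ supported on such a set
$$
(4-2\sqrt3)\,\|f\|_2^2\le\|f-f*\de_a\|_2^2+\|f-f*\de_{b'}\|_2^2\;.
$$
Since the length of $b'$ is at most $2j+1$, condition \eqref{eq:FK} holds with $w_m=Cj(m)^2$.

Now evaluate a word of length $n$ in $z,a,b$ in a coordinate $j>2n$. The letters $a$ and $b$ then act at disjoint sets of points of $\ZZ$. Thus the value of the resulting configuration at any point is a power of $a_j$ or of $b_j$, and the exponents are determined by the image of the word in the metabelian group $\ZZ\wr\ZZ^2$. It follows that the second derived subgroup $B''$ is contained in the restricted product of the solvable groups $\ZZ\wr P_j$. So $B''$ is an increasing union of solvable normal subgroups of $B$, and $B$ is hyperabelian.
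\end{proof}

\section{Solvable groups and finite entropy}\label{sec:3}

\motto{What's done cannot be undone.}{W.~Shakespeare. Macbeth}

\subsection{}

This section is devoted to the proof of the following result.

\begin{thm}\label{thm:sec}
Suppose that a subgroup $K$ of a group $G\in\Hg$ admits an epimorphism $\pi:K\to\ZZ^3\wr\ZZ_p$ for some prime $p$. Then no irreducible measure of finite entropy on $G$ is Liouville.
\end{thm}

We identify the group of configurations in $\ZZ^3\wr\ZZ_p$ with the ring $\Phi=\mathbb F_p[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$, and use the linear isoperimetric inequality, whose proof by means of leading monomials is due to M.~Gromov \cite{Gro}.

\begin{clm}\label{clm:iso}
For any subspace $R\subset\Phi$ of finite dimension $\rho$ there is $i\in\{1,2,3\}$ such that $\dim(R+x_iR)\ge\rho+\rho^{2/3}$.
\end{clm}

\begin{proof}
The lexicographically leading monomials of the non-zero elements of $R$ form a set $S\subset\ZZ^3$ of cardinality $\rho$. By the Loomis -- Whitney inequality \cite{LW}, for some $i$ this set meets at least $\rho^{2/3}$ lines parallel to the $i$-th axis. Each of these lines contains a point of $x_iS\setminus S$, and all points of $S\cup x_iS$ are leading monomials of elements of $R+x_iR$.
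\end{proof}

\subsection{}

Suppose that $\mu$ is an irreducible Liouville measure on $G$ with $H(\mu)<\infty$. We may assume that it is lazy.

By inserting torsion subgroups we may also assume that each abelian factor of the series $(M_\beta)$ of $G$ is either periodic or torsion-free. The first index at which the image $\pi(K\cap M_\beta)$ becomes non-trivial is a successor, say $\beta+1$. We pass to the quotient of $G$ by $M_\beta$, keeping the notation $G,K,\pi,\mu$. Then $G$ has a normal subgroup $M=M_{\beta+1}/M_\beta$, abelian or finite, such that $J=\pi(K\cap M)$ is a non-trivial normal subgroup of $\ZZ^3\wr\ZZ_p$.

An element outside $\Phi$ commutes with no non-zero configuration. Hence $J\cap\Phi$ is a non-zero ideal, and in particular is infinite dimensional. Therefore $M$ is abelian, and by the same observation $J\subset\Phi$.

We now define a lattice $\Vc$ of subgroups of $M$ with a \textsf{rank} function. If $M$ is periodic, then $\Vc$ consists of the finite subgroups, and $\rk$ is the composition length. If $M$ is torsion-free, then $\Vc$ consists of the intersections of $M$ with the finite dimensional subspaces of $M\otimes\mathbb Q$, and $\rk$ is the dimension. In both cases any finite subset of $M$ lies in a member of $\Vc$, the conjugations $V\mapsto V^g=g^{-1}Vg$ preserve $\Vc$ and $\rk$, and the rank is modular:
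$$
\Delta(V,V'):=\rk V-\rk(V\cap V')=\rk(V\vee V')-\rk V'\;.
$$
Here $V\vee V'$ is the smallest member of $\Vc$ containing $V$ and $V'$. The function $\Delta$ increases in the first argument and decreases in the second one. It satisfies the triangle inequality, because
$$
\Delta(V,V'')\le\Delta(V\vee V',V'')=\Delta(V,V'\vee V'')+\Delta(V',V'')\;.
$$

To $V\in\Vc$ we assign the subspace $R(V)=\pi(V\cap K)\subset J$. If $V\subset V'$, then $R(V')/R(V)$ is a quotient of a subgroup of $V'/V$, so that its dimension is at most $\rk V'-\rk V$. Consequently, $\dim R(V)\le\rk V$, and for arbitrary $V,V'\in\Vc$
\begin{equation}\label{eq:R}
\dim\bigl(R(V)+R(V')\bigr)\le\dim R(V')+\Delta(V,V')\;.
\end{equation}
We fix elements $k_1,k_2,k_3\in K$ such that $R(V^{k_i})=x_iR(V)$ for all $V$.

\subsection{}

For $V\in\Vc$ put
$$
F_t(V)=H(g_t\,|\,Vg_t)=H(g_t)-H(Vg_t)\;.
$$
The pair of cosets $Vg_t,V'g_t$ carries the same information as $(V\cap V')g_t$, and each of them determines $(V\vee V')g_t$. Therefore, by submodularity of entropy,
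\begin{equation}\label{eq:super}
F_t(V\cap V')+F_t(V\vee V')\ge F_t(V)+F_t(V')\;.
\end{equation}
By conditioning on the last increment we have $F_t(V)\le F_{t+1}(V)$. By conditioning on the first one, $F_{t+1}(V)\le H(h_1)+H(g_{t+1}\,|\,Vg_{t+1},h_1)$. Together these inequalities give
\begin{equation}\label{eq:sub}
F_t(V)\le H(\mu)+\sum_h\mu(h)F_t(V^h)\;.
\end{equation}

Fix $t$. For $\al>0$ consider the function $f_\al=F_t-\al\rk$ on $\Vc$, which is bounded from above by $H(g_t)$, and its \textsf{defect} $\df_\al=\sup f_\al-f_\al\ge0$. Choose subgroups $V_\al\in\Vc$ with $\df_\al(V_\al)\le1$, and put
$$
R_\al=R(V_\al)\;,\qquad\rho(\al)=\dim R_\al\;.
$$
Comparison with the trivial subgroup shows that
\begin{equation}\label{eq:fin}
\rho(\al)\le\rk V_\al\le\bigl(H(g_t)+1\bigr)/\al\;.
\end{equation}

\begin{clm}\label{clm:almost}
For any $g\in G$ there is a constant $C_g$, independent of $t$, such that
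$$
\Delta(V_\al^g,V_{\al'})\le\frac{C_g}{\al-\al'}\qquad\forall\,\al>\al'>0\;.
$$
\end{clm}

\begin{proof}
By \eqref{eq:super} and the modularity of the rank, for any $V,V'\in\Vc$
$$
f_\al(V\cap V')+f_{\al'}(V\vee V')\ge f_\al(V)+f_{\al'}(V')+(\al-\al')\Delta(V,V')\;,
$$
whence
\begin{equation}\label{eq:nest}
(\al-\al')\,\Delta(V,V')\le\df_\al(V)+\df_{\al'}(V')\;.
\end{equation}
By \eqref{eq:sub}, $\sum_h\mu(h)\df_\al(V_\al^h)\le1+H(\mu)$. Since the defect is non-negative,
$$
\df_\al(V_\al^h)\le\bigl(1+H(\mu)\bigr)/\mu(h)\qquad\forall\,h\in\supp\mu,\;\al>0\;.
$$
Applying \eqref{eq:nest} to the pairs $(V_\al^h,V_{\al'})$ and $(V_\al,V_{\al'}^h)$, we get the claim for $g=h$ and for $g=h^{-1}$. If it holds for $g$ and $g'$, then it holds for $gg'$, because
$$
\Delta(V_\al^{gg'},V_{\al'})\le\Delta(V_\al^g,V_{\al''})+\Delta(V_{\al''}^{g'},V_{\al'})\;,\qquad\al''=\tfrac12(\al+\al')\;.
$$
It remains to use the irreducibility of $\mu$.
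\end{proof}

\begin{clm}\label{clm:bdd}
The numbers $\rho(1/2)$ are bounded uniformly in $t$.
\end{clm}

\begin{proof}
Put $C=1+C_e+\max_iC_{k_i}$. By \eqref{eq:R} and Claim~\ref{clm:almost}, the dimension of $R_\al+x_iR_\al+R_{\al'}$ is at most $\rho(\al')+C/(\al-\al')$. Hence, by Claim~\ref{clm:iso},
$$
\rho(\al')\ge\rho(\al)+\rho(\al)^{2/3}-\frac C{\al-\al'}\qquad\forall\,\al>\al'>0\;.
$$
Suppose that $\rho(1/2)>(72C)^3$. Starting from $\al_0=1/2$, put
$$
\rho_n=\rho(\al_n)\;,\qquad\al_{n+1}=\al_n-2C\rho_n^{-2/3}
$$
for as long as the numbers $\al_n$ are positive. Then $\rho_{n+1}\ge\rho_n+\frac12\rho_n^{2/3}$, so that $\rho_{n+1}^{1/3}\ge\rho_n^{1/3}+\frac18$, and
$$
\sum_n2C\rho_n^{-2/3}\le2C\sum_{n\ge0}\bigl(\rho_0^{1/3}+n/8\bigr)^{-2}\le18\,C\rho_0^{-1/3}<\tfrac14\;.
$$
Thus the recursion never stops, all $\al_n$ exceed $1/4$, and $\rho_n\to\infty$. This contradicts \eqref{eq:fin}.
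\end{proof}

\subsection{}

So far the Liouville property has not been used. It enters through the following observation.

\begin{clm}\label{clm:hot}
For any $V\in\Vc$ and all sufficiently large $t$,
$$
F_t(V)-F_t(U)\ge(\rk V-\rk U)\log2-1\qquad\forall\,U\in\Vc,\;U\subset V\;.
$$
\end{clm}

\begin{proof}
Take a chain $\{e\}=L_0\subset L_1\subset\dots\subset L_r=V$ in $\Vc$ with $\rk L_i=i$, and elements $v_i\in L_i\setminus L_{i-1}$. For $E\subset\{1,\dots,r\}$ let $z_E$ be the product of the elements $v_i$ over a uniformly random subset of $E$, independent of the walk. By \eqref{eq:inv} and \eqref{eq:D}, $I(z_E;z_Eg_t)\to0$. Thus for large $t$ this mutual information is at most $1$ for all $E$ simultaneously.

Given $U$, let $E$ be the set of indices $i$ with $v_i\notin U\vee L_{i-1}$. By modularity $|E|=\rk V-\rk U$. The $2^{|E|}$ values of $z=z_E$ are pairwise distinct modulo $U$, as one sees by looking at the largest index at which two subsets differ. Since $Uzg_t=zUg_t$,
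$$
H(Uzg_t)-H(Ug_t)=I(z;Uzg_t)\le1\;.
$$
Since $Uzg_t$ determines $Vg_t$,
$$
H(Uzg_t)-H(Vg_t)=H(Uzg_t\,|\,Vg_t)\ge H(Uzg_t\,|\,g_t)=|E|\log2\;.
$$
The difference of these two relations is the desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sec}]
Fix $V\in\Vc$, take $t$ as in Claim~\ref{clm:hot}, and put $V'=V_{1/2}$. Then by \eqref{eq:super}
\begin{align*}
1\ge f_{1/2}(V\vee V')-f_{1/2}(V')&\ge F_t(V)-F_t(V\cap V')-\tfrac12\Delta(V,V')\\
&\ge\bigl(\log2-\tfrac12\bigr)\Delta(V,V')-1\;.
\end{align*}
Hence $\Delta(V,V')\le11$, and $\dim R(V)\le\rho(1/2)+11$ by \eqref{eq:R}. In view of Claim~\ref{clm:bdd}, the dimensions of all spaces $R(V)$ are bounded. This is impossible, because any finite subset of the infinite dimensional space $J$ lies in one of them.
\end{proof}

\section{Erasing the past}\label{sec:4}

\motto{Yea, from the table of my memory\\ I'll wipe away all trivial fond records}{W.~Shakespeare. Hamlet}

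\subsection{}

We now turn to the existence of Liouville measures.

\begin{prp}\label{prp:ex}
Let $\tau$ be a gauge with $\sum_n\tau(\Psi^{-1}(n))=\infty$, where the group $G$ and the function $\Psi$ are as in one of the following cases:
\begin{itemize}
\item[(a)] $G\in\Hg$ and $\Psi(r)=\log r$;
\item[(b)] $G=\ZZ^d\wr A$ with $d\ge3$ and $A$ amenable, and $\Psi(r)=r^{2/d}$;
\item[(c)] $G=\ZZ\wr A$ with $A$ amenable, and $\Psi(r)=r$.
\end{itemize}
Then $G$ carries a Liouville measure $\mu$ with full support such that $\tau_\mu\le\tau$ on $[1,\infty)$. In cases {\rm(a)} and {\rm(b)} it can be chosen symmetric.
\end{prp}

The proof occupies the rest of this section. Let $q_k=\tau(k)-\tau(k+1)$. Discard all $k$ with $q_k<\ee^{-k/2}$, and finitely many further indices. By Claim~\ref{clm:gauge}(ii), we obtain a set $\Kc$ of \textsf{labels} with
\begin{equation}\label{eq:K}
\sum_{k\in\Kc}q_k\le\tfrac12\;,\qquad\sum_{k\in\Kc}q_k\Psi(k)=\infty\;.
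\end{equation}
We look for $\mu$ in the form
\begin{equation}\label{eq:mu}
\mu=\de_e+\sum_{k\in\Kc}q_k(\tha_k-\de_e)\;,
\end{equation}
where each probability measure $\tha_k$ is \textsf{admissible} in the sense that all its atoms have weight at least $\ee^{-k/2}$. Then $I_\mu\le k$ on $\supp\tha_k$, and $I_\mu(e)<1$. Hence $\tau_\mu(r)\le\sum_{k>r}q_k\le\tau(r)$ for all $r\ge1$.

The measures $\tha_k$ will be specified finitely many at a time. A \textsf{stage} is a measure \eqref{eq:mu} in which finitely many $\tha_k$ have been specified, whereas the remaining (\textsf{vacant}) labels carry $\de_e$. An \textsf{extension} of a stage is obtained by assigning symmetric admissible measures to finitely many vacant labels.

In case (a) we start from the stage with all labels vacant. In case (b) we start by assigning to one large label the step distribution of the simple random walk on $\ZZ^d\subset G$. In case (c) we assign to one label the delta measure at the generator of $\ZZ\subset G$. In the last two cases the projections of all subsequent stages to the active group are transient, in case (c) because they have a non-zero mean.

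A \textsf{task} is a triple $(L,s,\eps)$, where $L$ is a normal subgroup of $G$, $s\in G$, and $\eps>0$ is rational. A measure $\mu$ \textsf{performs} it if
\begin{equation}\label{eq:task}
\|s\mu^{*N}-\mu^{*N}\|<8\eps\quad\text{for some }N\;,
\end{equation}
where the norm is computed after projecting to $G/L$. In case (a) we consider the tasks with $L=M_\beta$ and $s\in M_{\beta+1}\setminus M_\beta$. In cases (b) and (c) we take $L=\{e\}$ and all one-point configurations $s$. In each case there are countably many tasks.

\subsection{}

The key step is the following.

\begin{lem}\label{lem:task}
For any of these tasks, any extension of the starting stage has a further extension that performs it.
\end{lem}

\begin{proof}
We shall specify $\tha_k$ on a finite set of vacant labels, to be called \textsf{new}. Sample each increment of the extended walk in two steps: first choose a label $k_t$ with the probabilities $q_k$ (or the label $0$, with $\tha_0=\de_e$), and then choose $h_t$ with the distribution $\tha_{k_t}$. Working in $G/L$, put
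$$
\si=\min\bigl\{t:\;\|(g_{t-1}^{-1}sg_{t-1})\,\tha_{k_t}-\tha_{k_t}\|\le\eps\bigr\}\;.
$$
The event $\{\si=t\}$ is determined by $k_1,\dots,k_t$ and $h_1,\dots,h_{t-1}$. Given these data, $g_N$ has the distribution $g_{t-1}\tha_{k_t}*\mu^{*(N-t)}$ for $N\ge t$, and on this event $s$ moves it by at most $\eps$. Therefore
$$
\|s\mu^{*N}-\mu^{*N}\|\le\eps+2\,\Pb\{\si>N\}\;,
$$
and it is enough to ensure that $\Pb\{\si=\infty\}\le3\eps$.

Given $c>0$, call a time $t$ \textsf{early} if the label $k_t$ is new and $t\le c\Psi(k_t)$. These events are independent, and the sum of their probabilities is $\sum q_k\lfloor c\Psi(k)\rfloor$ taken over the new labels. By \eqref{eq:K}, for any $c$ one can choose the new labels, all as large as we please, so that an early time exists with probability at least $1-\eps$. It remains to indicate $c$ and the measures $\tha_k$ for large $k$.

\emph{Case} (a). The element $s$ belongs to the normal subgroup $M=M_{\beta+1}/M_\beta$ of $G/L$. It suffices to define symmetric measures $\tha_k$ on $M$ whose atoms have weight at least $2\ee^{-k/2}$. Indeed, lifting such a measure by a section and averaging the lift with its reflection gives a symmetric admissible measure on $G$ with the same projection.

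If $M$ is finite, take $c=1$ and the uniform measure on $M$. Let $M$ be abelian, and let $\Sigma\ni e$ be the support of the given stage. For a small enough $c$ the sets
$$
S_k=\bigl\{g^{-1}sg:\;g\in\Sigma^{\lfloor c\log k\rfloor}\bigr\}\subset M
$$
have at most $\sqrt k$ elements. Fix an integer $l\ge1/\eps$, and let $\tha_k$ be the law of $\prod_{a\in S_k}a^{n_a}$, where the exponents $n_a$ are independent and uniform on $\{-l,\dots,l\}$. Each element of $S_k$ moves $\tha_k$ by at most $\eps$. The atoms of $\tha_k$ have weight at least $(2l+1)^{-\sqrt k}$, which is enough for large $k$. The increments with new labels lie in $M$, and so they do not affect the action of $g_{t-1}$ on $M$ by conjugation. Thus $g_{t-1}^{-1}sg_{t-1}\in S_{k_t}$ at any early time $t$. For both kinds of $M$ we conclude that $\Pb\{\si=\infty\}\le\eps$.

\emph{Cases} (b) \emph{and} (c), with $d=1$ in the latter. Let $s$ take the value $a$ at the point $x$, and write $g_t=(b_t,\ph_t)$. Then $g_t^{-1}sg_t$ is the one-point configuration with the value $\ph_t(x)^{-1}a\,\ph_t(x)$ at the point $x-b_t$.

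The given stage is finitely supported and has a transient projection, so that along its sample paths the value at $x$ changes only finitely many times. Choose a finite set $F\subset A$ in which this value stays forever with probability at least $1-\eps$. By amenability there is a symmetric finitely supported probability measure $\eta$ on $A$ that is moved by at most $\eps$ by each $f^{-1}af$, $f\in F$. (Convolve the uniform measure on a F{\o}lner set with its reflection.) Let $\tha_k$ be the law of the configuration with independent $\eta$-distributed values on the cube
$$
S_k=\bigl\{y\in\ZZ^d:\;|y|_\infty\le c'k^{1/d}\bigr\}
$$
and trivial values elsewhere. It is symmetric, and for a small enough $c'$ it is admissible for all large $k$.

Say that $t$ is a \textsf{hit} if $k_t$ is new and $x-b_{t-1}\in S_{k_t}$. Replacing the increments that have new labels with $e$ produces a sample path of the given stage. It has the same trajectory $(b_t)$ and, before the first hit, the same values at $x$. Therefore, outside an event of probability at most $\eps$, the time $\si$ does not exceed the first hit.

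Finally, condition on all labels, and let $t$ be the first early time, with $k=k_t$. In case (b) the position $b_{t-1}$ is a sum of at most $ck^{2/d}$ independent symmetric vectors, bounded by a constant that depends on the given stage only. In case (c) it is a sum of at most $ck$ integers bounded in the same way. For small $c$ and large $k$ the time $t$ is thus a hit with probability at least $1-\eps$, by Chebyshev's inequality in case (b) and trivially in case (c). Altogether $\Pb\{\si=\infty\}\le3\eps$.
\end{proof}

\subsection{}

It remains to perform all tasks at once.

\begin{proof}[Proof of Proposition~\ref{prp:ex}]
Enumerate the tasks and the elements of $G$. At step $j$ first assign the measure $\frac12(\de_g+\de_{g^{-1}})$, where $g$ is the $j$-th element, to a vacant label $k\ge2$. Then perform the $j$-th task by Lemma~\ref{lem:task}. Condition \eqref{eq:task} is open in the $\ell^1$ norm. We finish the step by permanently assigning $\de_e$ to so many vacant labels that the total weight $\sum q_k$ of the remaining ones is too small to destroy it. The limit measure $\mu$ has the form \eqref{eq:mu}, has full support, and performs all tasks.

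Let $f$ be a bounded $\mu$-harmonic function that descends to $G/L$. If the tasks $(L,s,\eps)$ are performed for all $\eps$, then the identity $f(gs)=\sum_hf(gsh)\mu^{*N}(h)$ implies that $f(gs)=f(g)$ for all $g\in G$. In case (a) it follows by transfinite induction that any bounded harmonic function descends to every quotient $G/M_\beta$, and so is constant. In cases (b) and (c) any such function descends to the active group $\ZZ^d$, and is constant as well.
\end{proof}

\section{Infinite entropy: the three thresholds}\label{sec:5}

\motto{You never know what is enough\\ unless you know what is more than enough.}{W.~Blake. The Marriage of Heaven and Hell}

\subsection{}

We can now state the integral tests. In all of them $\tau$ is an arbitrary gauge.

\begin{thm}\label{thm:A}
Let $A$ be a non-trivial countable amenable group, and let $d\ge3$. Any irreducible Liouville measure $\mu$ on $\ZZ^d\wr A$ satisfies
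$$
\sum_g\mu(g)\Bigl(\log\frac1{\mu(g)}\Bigr)^{2/d}=\infty\;.
$$
The group $\ZZ^d\wr A$ is $\tau$-Liouville if and only if $\sum_n\tau(n^{d/2})=\infty$, and then the Liouville measure can be chosen symmetric and with full support.
\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:green} and \eqref{eq:Zd}. By Claim~\ref{clm:gauge}(i) it implies the ``only if'' part. The converse is Proposition~\ref{prp:ex}(b).
\end{proof}

\begin{thm}\label{thm:B}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\sum_n\tau(\ee^n)=\infty$;
\item[(ii)] every countable group of the class $\Hg$ (in particular, every countable virtually solvable group) carries a symmetric Liouville measure with full support and $\tau_\mu\le\tau$;
\item[(iii)] every finitely generated hyperabelian group is $\tau$-Liouville.
\end{itemize}
\end{thm}

\begin{proof}
Proposition~\ref{prp:ex}(a) shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that the series in (i) converges. Then the sequence
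$$
\eta_m=\sum_{j=0}^m\ee^{j-m}\tau(\ee^j)\;\ge\;\ee^{-m}\tau(1)
$$
is summable. Let $B$ be the corresponding group from Claim~\ref{clm:slow}. The group $B\wr\ZZ_2$ is finitely generated and hyperabelian. If $\mu$ is an irreducible measure on it with $\tau_\mu=O(\tau)$, then
$$
\sum_g\mu(g)\min\{1,I_\mu(g)\,\ee^{-m}\}=\ee^{-m}\int_0^{\ee^m}\tau_\mu(r)\,dr=O(\eta_m)\;.
$$
Since $\sum_mw_m\eta_m<\infty$, Claim~\ref{clm:nash} shows that the projection of $\mu$ to $B$ is transient and that condition \eqref{eq:green} holds. By Theorem~\ref{thm:green}, the measure $\mu$ is not Liouville.
\end{proof}

\begin{thm}\label{thm:C}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\sum_n\tau(n)=\infty$;
\item[(ii)] the group $\ZZ\wr A$ is $\tau$-Liouville for every countable amenable group $A$;
\item[(iii)] every countable solvable group embeds into a $\tau$-Liouville solvable group;
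\item[(iv)] the group $\ZZ^3\wr\ZZ_2$ embeds into a $\tau$-Liouville group of the class $\Hg$.
\end{itemize}
\end{thm}

\begin{proof}
Proposition~\ref{prp:ex}(c) shows that (i) implies (ii), and the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are obvious. If (i) fails, then all measures with $\tau_\mu=O(\tau)$ have finite entropy by Claim~\ref{clm:gauge}(i), so that (iv) fails by Theorem~\ref{thm:sec}.
\end{proof}

\subsection{}

We conclude with two comments on the scope of these results.

\begin{rem}
By Theorem~\ref{thm:B}, every solvable group has an irreducible Liouville measure for which $(\log^+I_\mu)^\al$ is integrable for all $\al<1$. The critical exponent $1$ is already seen on groups of derived length $3$. Indeed, the F{\o}lner function of $B=\ZZ^d\wr\ZZ_2$ is equivalent to $\exp(n^d)$ \cite{E03}. By Cheeger's inequality, \eqref{eq:FK} then holds with $w_m=C(m+1)^{2/d}$. Hence, by Claim~\ref{clm:nash} and Theorem~\ref{thm:green}, the function $(\log^+I_\mu)^{1+2/d}$ is not integrable for any irreducible Liouville measure on $B\wr\ZZ_2$.
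\end{rem}

\begin{rem}
Abelian normal factors are essential both in Section~\ref{sec:3} and in case (a) of Section~\ref{sec:4}, and our arguments leave two questions open. We do not know whether there is a gauge $\tau$ for which \emph{all} countable amenable groups are $\tau$-Liouville; by Theorem~\ref{thm:B} it would have to satisfy $\sum_n\tau(\ee^n)=\infty$. Nor do we know whether Theorem~\ref{thm:sec} holds for an \emph{arbitrary} countable group containing $\ZZ^3\wr\ZZ_2$.
\end{rem}

\end{document}
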